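\documentclass[12pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hh}{\mathbb{H}^3}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\partial}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\intr}{int}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{flowthm}{Theorem \ref{flows}}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\begin{document}

\title{Non-geodesic cores from books of $I$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed hyperbolic 3-manifold with a genuine lamination that has an ideal polygon bundle in its complement. We show that the core of the bundle need not be isotopic to a geodesic, and need not have an insulator family. This answers a 2002 question of Calegari. The same construction gives hyperbolic surface bundles in which the singular set of the pseudo-Anosov suspension flow is not isotopic to a geodesic link.
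\end{abstract}

\section{Introduction}

Let $M$ be a closed hyperbolic 3-manifold containing an essential lamination, one of whose complementary regions is a bundle over the circle with fiber an ideal polygon. This region is an open solid torus, so it singles out a knot in $M$, which we call a \textbf{core} of the lamination. The hyperbolic metric singles out another curve in the same free homotopy class, the closed geodesic. In his list of problems on foliations and laminations \cite{Cal}, Calegari asked whether the two curves are always isotopic, and whether a core always has a noncoalescable insulator family in the sense of Gabai. We show that both answers are negative, even for very full laminations.

\begin{mainthm}[Main Theorem]
Let $M_0$ be a closed arithmetic hyperbolic 3-manifold of simplest type.
\begin{enumerate}
\item Some finite cover of $M_0$ contains a very full lamination with a core that is homotopic to a simple closed geodesic, but is not isotopic to it.
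\item Some finite cover of $M_0$ contains a very full lamination with a core whose geodesic representative is not simple, and has no insulator family.
\end{enumerate}
\end{mainthm}

Very full laminations and insulator families are reviewed in Section \ref{laminations}, and arithmetic manifolds in Section \ref{arithmetic}.

The earlier evidence pointed the other way. The most familiar laminations with cores come from Dehn filling a cusped manifold, and when the filling is long, Thurston's hyperbolic Dehn surgery theorem makes the core a geodesic. Otal proved that sufficiently short geodesics in a surface bundle are unknotted and unlinked with respect to the fibration \cite{Ota}. Cores and geodesics also play parallel roles in proofs that homotopic homeomorphisms are isotopic: Gabai and Kazez use the guts of a lamination \cite{GK}, while Gabai \cite{Gab97} and Gabai, Meyerhoff and Thurston \cite{GMT} use a geodesic with a noncoalescable insulator family. In a related direction, Barthelm\'e and Fenley showed that freely homotopic closed orbits of an $\mathbb R$-covered Anosov flow with orientable foliations are isotopic \cite{BF}.

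The laminations in the main theorem have closed leaves. One might hope for better behavior from the stable lamination of a pseudo-Anosov suspension flow, whose cores are the singular orbits. Our second result shows that the link of cores can fail to be geodesic here too.

\begin{flowthm}
Let $M_0$ be as above. Then $M_0$ has a fibered finite cover whose pseudo-Anosov suspension flow has singular orbits $c$ and $c'$, possibly equal, such that $c\cup c'$ is homotopic to a geodesic link but is not isotopic to one.
\end{flowthm}

Our technique is to surround a core by closed surfaces, and to let those surfaces decide how the core is knotted. The surfaces bound a book of $I$-bundles with six pages, cooriented alternately around each binding. We build the book from totally geodesic pieces so that it can be embedded only after one binding has been passed through itself. The boundary of the book minimizes the Thurston norm. This lets us extend it to a lamination and, in a further cover, make it almost transverse to a suspension flow.

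Several ingredients are borrowed. Books of $I$-bundles are studied in \cite{CS}. Assembling convex cocompact groups from pieces with wide collars is the idea behind the combination theorem of Baker and Cooper \cite{BC}, and Sun \cite{Sun} uses immersed 2-complexes and separability to produce covers with prescribed features. Cutting and cross joining surfaces goes back at least to \cite{CLR}. The invariant with which we distinguish a core from its geodesic is a simple version of the equivariant linking numbers in \cite{Schn}. The passage to flows rests on Agol's virtual fibering theorem \cite{Ag08} and the strong transverse surface theorem of Landry, Minsky and Taylor \cite{LMT}.

\section{Background}\label{background}

\subsection{Notation}

All 3-manifolds are oriented, so that orienting a surface is the same as coorienting it. Homology has real coefficients. We regard $\Hh$ as the open unit ball in $\mathbb R^3$ using the Klein model, with sphere at infinity $S^2$. The Gromov product is
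\[
(u\cdot v)_w=\tfrac12\big(d(u,w)+d(v,w)-d(u,v)\big).
\]
A \textbf{lift} of a connected subset of a hyperbolic manifold is a component of its preimage in $\Hh$. A subgroup $B\le G$ is \textbf{malnormal} if $B\cap hBh^{-1}$ is trivial for all $h\in G\setminus B$.

\subsection{Laminations and their cores}\label{laminations}

We refer to \cite{GO} for essential laminations. Taut foliations are essential, and so are their sublaminations. An essential lamination is \textbf{genuine} if some complementary region is not an $I$-bundle. Each complementary region can be cut along annuli into $I$-bundles and compact pieces called \textbf{guts}.

Ideal polygons will have at least three sides. A genuine lamination is \textbf{very full} if every complementary region is an ideal polygon bundle over the circle. It has \textbf{solid torus guts} if every gut is such a bundle with its cusps cut off. Calegari and Dunfield showed that the second condition can be promoted to the first.

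\begin{theorem}[Filling Lemma, {\cite[Section 4]{CD}}]\label{filling}
Let $\Lambda$ be an essential lamination with solid torus guts in a closed hyperbolic 3-manifold. Then one can add leaves to $\Lambda$ to obtain a very full lamination, whose complementary regions have the same guts up to isotopy.
\end{theorem}

Let $\gamma$ be a closed geodesic. An \textbf{insulator family} for $\gamma$ assigns to each pair of distinct lifts $A,A'$ of $\gamma$ a Jordan curve in $S^2$ separating the endpoints of $A$ from those of $A'$, subject to several axioms \cite{Gab97}. We need only the convexity axiom. It requires a round circle through the endpoints of $A$, and another through the endpoints of $A'$, both disjoint from the Jordan curve. Being \textbf{noncoalescable} is a further condition on an insulator family.

\begin{lemma}\label{insulator}
If two distinct lifts of $\gamma$ intersect, then $\gamma$ has no insulator family.
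\end{lemma}

\begin{proof}
The two round circles in the convexity axiom lie on opposite sides of the Jordan curve. They therefore bound disjoint planes, which contain $A$ and $A'$.
\end{proof}

We can now state the problem.

\begin{question}[\cite{Cal}]\label{question}
Let $\Lambda$ be a genuine lamination of a hyperbolic 3-manifold, and suppose some complementary region of $\Lambda$ is an ideal polygon bundle over the circle. Must its core be isotopic to a geodesic? Must it have a noncoalescable insulator family?
\end{question}

\subsection{The Thurston norm and suspension flows}

For a closed surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over the components that are not spheres. The Thurston norm $\|\cdot\|$ of an integral class in $H_2(M)$ is the least value of $\chi_-$ on its embedded representatives, and it is homogeneous \cite{Th}. We call a nonempty embedded oriented surface $\Sigma$ \textbf{taut} if all its components have negative Euler characteristic and $\chi_-(\Sigma)=\|[\Sigma]\|$. In particular, no nonempty union of its components is nullhomologous.

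\begin{theorem}[{\cite[Theorem 5.5 and Corollary 6.13]{Gab83}}]\label{gabai}
A taut surface in a closed hyperbolic 3-manifold is a union of leaves of a taut foliation, and its preimage in any finite cover is taut.
\end{theorem}

Let $\sigma$ be a fibered face of the norm ball of a closed hyperbolic manifold $M$. By Fried \cite{Fr79}, a single pseudo-Anosov flow $\phi$ is the suspension flow for all the fibrations in the open cone over $\sigma$. Classes in the closed cone pair nonnegatively with the closed orbits of $\phi$.

A \textbf{dynamic blowup} $\psi$ of $\phi$ replaces some singular orbits by invariant complexes of annuli, each the suspension of a finite tree \cite{Mo,LMT}. The only closed orbits in such a complex are the suspensions of the vertices. There is a \textbf{collapsing map} $h_1\colon M\to M$ that takes orbits of $\psi$ to orbits of $\phi$, crushes each complex to its singular orbit, and is injective elsewhere. It is the end of a homotopy $h_t$ that starts at the identity and consists of homeomorphisms for $t<1$.

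\begin{theorem}\label{transverse}
Let $\Sigma_0$ be a taut surface in a closed hyperbolic 3-manifold $N$. Then there are a finite cover $M\to N$ and a pseudo-Anosov suspension flow $\phi$ on $M$, some dynamic blowup of which is positively transverse to the preimage $\Sigma$ of $\Sigma_0$.
\end{theorem}

\begin{proof}
By Agol's theorems \cite[Theorem 5.1]{Ag08} and \cite{Ag13}, there is a finite cover in which $[\Sigma]$ lies in the closed cone over a fibered face. Let $\phi$ be the flow of that face. The surface $\Sigma$ is taut by Theorem \ref{gabai}, and pairs nonnegatively with the closed orbits of $\phi$. By \cite[Theorem A]{LMT}, any such surface is isotopic to one that is positively transverse to a dynamic blowup of $\phi$. We isotope the flow instead of the surface.
\end{proof}

We will detect singular orbits by counting indices. Each invariant probability measure of a flow on $M$ has an \textbf{asymptotic cycle} in $H_1(M)$, and these cycles form a compact set. An integral class $\xi\in H^1(M)$ is dual to a cross section if and only if it is positive on all of them \cite{Schw,Fr82}.

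Suppose $\psi$ has a cross section dual to $\xi$, and let $b\in\pi_1(M)$ satisfy $\xi(b)>0$. A lift of a component of the cross section is a plane meeting each flow line in $\Hh$ once. So the space of flow lines is a plane, on which $b$ acts. An isolated $b$-invariant flow line has an \textbf{index}, namely its fixed point index for this action. The index is determined by $b$ and the flow near the closed orbit that the line covers.

\begin{lemma}\label{index}
Suppose two flows on a closed hyperbolic manifold $M$ have cross sections dual to $\xi$, and each has finitely many $b$-invariant flow lines. Then the sum of the indices of these lines is the same for the two flows.
\end{lemma}

\begin{proof}
For either flow, $b$ acts on the plane as a lift of a homeomorphism of a closed surface with fundamental group $\ker\xi$. This lift induces conjugation by $b$ on $\ker\xi$. No nontrivial element of $\ker\xi$ commutes with $b$, so the fixed set of the lift projects bijectively to a Nielsen class. The index of that class depends only on the induced automorphism, by homotopy invariance \cite{Jia}.
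\end{proof}

A lift of a pseudo-Anosov homeomorphism of a closed surface has at most one fixed point, and its index is $\pm1$ unless it is singular \cite{FLP}. So for a pseudo-Anosov suspension flow there is at most one $b$-invariant flow line, and it has index $\pm1$ unless it covers a singular orbit.

\subsection{Arithmetic manifolds}\label{arithmetic}

Let $k\subset\mathbb R$ be a totally real number field. Let $q$ be an anisotropic quadratic form on $k^4$ that has signature $(3,1)$, and whose other Galois conjugates are positive definite. A closed hyperbolic 3-manifold $M_0$ is \textbf{arithmetic of simplest type} if its fundamental group is commensurable with the group of integral isometries of such a form. There are infinitely many commensurability classes of these manifolds \cite{MR}. We fix a finite index subgroup $\Gamma\le\pi_1(M_0)$ consisting of orientation-preserving integral isometries.

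A point, line or plane in $\Hh$ is \textbf{rational} if the corresponding subspace of $\mathbb R^4$ is defined over $k$. Rational points exist in abundance, and the line through two of them is rational. Among the planes containing a rational line, the rational ones are dense. The integral isometries of an anisotropic form are cocompact. Applying this to the restrictions of $q$ to subspaces gives two standard facts:
\begin{enumerate}
\item if $\Pi$ is a rational plane, the subgroup of $\Gamma$ preserving $\Pi$ and each of its sides acts cocompactly on $\Pi$;
\item if $A$ is a rational line, $\Gamma$ contains a nontrivial translation along $A$ with no rotational part.
\end{enumerate}

We also need the following consequences of virtual specialness.

\begin{theorem}\label{separability}
Let $K\le\Gamma$ be convex cocompact, and let $Z\subset\Hh/K$ be compact. Then $K$ lies in a finite index subgroup $\Gamma_1\le\Gamma$ such that $K$ is a malnormal retract of $\Gamma_1$, and $Z$ embeds in $\Hh/\Gamma_1$.
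\end{theorem}

Indeed, $K$ is a virtual retract of $\Gamma$, and is separable \cite{BHW,HaW}. Separability gives the embedding \cite{Sco} and virtual malnormality \cite[Theorem 9.3]{HrW}. Each of the three properties passes to smaller finite index subgroups containing $K$.

\subsection{Broken geodesics}

The next lemma is a form of the local-to-global principle for quasigeodesics.

\begin{lemma}\label{broken}
For every $C>0$ there are constants $D$ and $\lambda$ with the following property. Let $[u_1,v_1],\dots,[u_n,v_n]$ be geodesic segments in $\Hh$, all but the first and last of length at least $D$, such that
\[
d(v_i,u_{i+1})\le C\quad\text{and}\quad (u_i\cdot v_{i+1})_{v_i}\le C\qquad(1\le i<n).
\]
Then the path obtained by inserting the segments $[v_i,u_{i+1}]$ is a $(\lambda,\lambda)$-quasigeodesic. If one of the given segments has length at least $D$, then $u_1\ne v_n$.
\end{lemma}

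\begin{proof}
A subpath of length less than $D$ meets at most two of the given segments. Its length therefore exceeds the distance between its endpoints by an amount bounded in terms of $C$. When $D$ is large in terms of $C$, the whole path is a quasigeodesic with constants depending only on $C$ \cite[Chapter 3]{CDP}. Now increase $D$ so that a $(\lambda,\lambda)$-quasigeodesic of length at least $D$ cannot be closed.
\end{proof}

\section{Answering Calegari's question}

\subsection{Alternating books}\label{books}

Let $\beta_1$ and $\beta_2$ be oriented circles, called \textbf{bindings}. Let $P_1,\dots,P_6$ be compact connected oriented surfaces, called \textbf{pages}, each with negative Euler characteristic and two boundary components. Form a complex $X$ by gluing one boundary component of each page homeomorphically to $\beta_1$ and the other to $\beta_2$, in such a way that $\del P_i=\pm(\beta_1-\beta_2)$. The complex $X$ is aspherical, and its pages and bindings are $\pi_1$-injective.

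Consider an oriented thickening
\[
W=V_1\cup V_2\cup\bigcup_{i=1}^6 P_i\times[0,1]
\]
of $X$. Here $V_j$ is a solid torus with core $\beta_j$, and the thickened pages meet $\del V_j$ in six longitudinal annuli. We call $W$ an \textbf{alternating book} if each of the remaining annuli of $\del V_1$ and $\del V_2$ joins the tops of two pages or the bottoms of two pages. Then $\del W$ is the disjoint union of a closed surface $R_+$ containing the tops and a closed surface $R_-$ containing the bottoms. We coorient $R_+$ out of $W$ and $R_-$ into $W$, so that they are homologous, and write $\Sigma_W=R_+\cup R_-$.

\begin{lemma}\label{taut}
An alternating book $W$ has incompressible boundary. If $W$ is embedded in a closed 3-manifold $N$ so that $\pi_1(W)$ is a retract of $\pi_1(N)$, then $\Sigma_W$ is taut, and both bindings are nonzero in $H_1(N)$.
\end{lemma}

\begin{proof}
Let $m=-\sum_i\chi(P_i)$, so that $\chi_-(R_\pm)=m$. We claim that if a map $f\colon S\to X$ from a closed oriented surface represents the class of $R_+$, then $\chi_-(S)\ge m$.

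We may discard any sphere components of $S$. Let $P_i'$ be $P_i$ minus a collar of its boundary, and make $f$ transverse to the curves $\del P_i'$. These curves are $\pi_1$-injective and $X$ is aspherical, so after a homotopy every component of their preimage is essential in $S$. The preimage then cuts $S$ into pieces of nonpositive Euler characteristic. The surface $f^{-1}(P_i')$ maps properly to $P_i'$ with degree $\pm1$, so Kneser's inequality gives $-\chi(f^{-1}(P_i'))\ge-\chi(P_i)$. Summing over $i$ proves the claim.

Every component of $R_\pm$ contains a page, so compressing $R_\pm$ in $W$ would decrease $\chi_-$. By the claim this is impossible.

A retraction $\pi_1(N)\to\pi_1(W)$ is induced by a map $N\to X$ whose restriction to $W$ is homotopic to the collapse. The claim now gives $\|[R_+]\|=m$, and hence $\|[\Sigma_W]\|=2m=\chi_-(\Sigma_W)$. Finally, degree one maps from $\beta_1$ and $\beta_2$ to a circle extend over every page. So the bindings are nonzero in $H_1(X)$, and therefore in $H_1(N)$.
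\end{proof}

Each solid torus $V_j$ meets $R_-$ in three annuli and $R_+$ in three annuli. It is natural to expect that a transverse flow must have a three-pronged orbit inside it. The next lemma makes a sufficient version of this precise.

\begin{lemma}\label{singular}
Let $W$ be an alternating book in a closed hyperbolic manifold $N$, with $\pi_1(W)$ a malnormal retract of $\pi_1(N)$. Let $M\to N$ be a finite cover, and let $\Sigma$ be the preimage of $\Sigma_W$. Suppose that a dynamic blowup $\psi$ of a pseudo-Anosov suspension flow $\phi$ on $M$ is positively transverse to $\Sigma$.

Let $\wt V\subset\wt W$ be lifts of $V_1$ and $W$, and let $b\in\pi_1(M)$ be a nontrivial element preserving $\wt V$. Then $\wt W$ contains a $b$-invariant flow line of $\psi$, and this line collapses to a lift of a singular orbit of $\phi$.
\end{lemma}

\begin{proof}
We compare $\psi$ with a flow that is explicit on the preimage $W_M\subset M$ of $W$. This preimage is a union of $I$-bundles and solid tori. The cores of the solid tori are nonzero in $H_1(M)$ by Lemma \ref{taut}. We can therefore choose an integral class $\eta$ in the open fibered cone of $\phi$ that is nonzero on each of them. Orient these cores so that $\eta$ is positive on them.

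Consider the 12-gon
\[
\Delta=\{z\in\mathbb C : |\operatorname{Re}z^3|\le1,\ |\operatorname{Im}z^3|\le1\}
\]
with the gradient field of $\operatorname{Re}z^3$. The field is tangent to six sides of $\Delta$. It alternately enters and leaves through the other six. The only orbit that stays in $\Delta$ for all time is the origin, a zero of index $-2$.

Identify each solid torus of $W_M$ with $\Delta\times S^1$, so that the $I$-bundles are attached along the tangent sides and the field leaves through the preimage of $R_+$. Add a component in the $S^1$ direction that is a positive constant near the core and vanishes near the boundary. Extend over the $I$-bundles by flowing up the fibers. Let $\psi'$ be the flow that follows this model in $W_M$ and follows $\psi$ elsewhere. It is positively transverse to $\Sigma$, and its only orbits contained in $W_M$ are the cores.

Let $\omega\in H^1(M)$ be dual to $\Sigma$. The class $\omega$ is nonnegative on every asymptotic cycle of $\psi$ or $\psi'$, and vanishes only when the measure is supported away from $\Sigma$. The class $\eta$ is positive on every asymptotic cycle of $\psi$, by the collapsing map. A $\psi'$-invariant measure supported away from $\Sigma$ is a combination of measures on the cores and a $\psi$-invariant measure, so $\eta$ is positive on its cycle as well. By compactness, $\xi=n\omega+\eta$ is positive on all asymptotic cycles of both flows when $n$ is large. Thus both flows have cross sections dual to $\xi$.

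We have $\omega(b)=0$ and $\eta(b)\ne0$, so after inverting $b$ if necessary, $\xi(b)>0$. Since $\omega(b)=0$, a $b$-invariant flow line of either flow misses the preimage of $\Sigma$. By malnormality, $b$ preserves no lift of $W$ other than $\wt W$. So such a line lies either in $\wt W$ or outside the preimage of $W$. The two flows have the same lines of the second kind, with the same indices. Each flow has finitely many $b$-invariant lines. By Lemma \ref{index}, the sum of the indices of those in $\wt W$ is the same for $\psi$ and $\psi'$.

No nontrivial element of $\pi_1(P_i)$ preserves two boundary components of the universal cover of $P_i$. Hence $b$ preserves no lift of $V_1$ or $V_2$ in $\wt W$ other than $\wt V$. It follows that $\psi'$ has exactly one $b$-invariant line in $\wt W$, and its index is $-2$.

So $\psi$ has $b$-invariant lines in $\wt W$, of total index $-2$. All $b$-invariant lines of $\psi$ collapse to the unique $b$-invariant line of $\phi$. If that line were nonsingular, $\psi$ would have only one $b$-invariant line, of index $\pm1$. Hence it is singular.
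\end{proof}

\subsection{Our approach to Question \ref{question}}

Picture a horizontal geodesic $A$ in $\Hh$, with six half-planes leaving it in nearly the upward direction. Picture a translate $gA$ passing above $A$ at right angles, with its six half-planes leaving downward. The two families intersect near the crossing, but they are disjoint at infinity. To separate them, one must pull $A$ up and push $gA$ down, and the two lines pass through each other along the way.

We will realize this picture with $A$ a lift of a binding of an immersed book, and $g$ a deck transformation. In a suitable cover the book is homotopic to an embedded one. Its lifts are then disjoint, so the crossing change has already taken place. Any curve inside the embedded book that is homotopic to the binding therefore links its translate differently from the way $A$ links $gA$.

\subsection{A book that crosses itself}\label{construction}

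Fix rational points $p,p'\in\Hh$. We will take $p\ne p'$ for part 1 of the main theorem and $p=p'$ for part 2. Choose Klein coordinates in which $p=(0,0,-s)$ and $p'=(0,0,s)$, with $0\le s<1$. Consider the half-planes
\[
H_0=\{y=0,\ z\ge-s\},\qquad H_0'=\{x=0,\ z\le s\}.
\]
Their closures are disjoint at infinity. When $p\ne p'$, the boundary line of $H_0'$ crosses the interior of $H_0$ transversely at $p'$.

Choose closed neighborhoods $U$ and $U'$ of these closures in the closed ball, with $U\cap U'\cap S^2$ empty. The \textbf{$\delta$-wedge} of a half-plane is the closure in the ball of the union of the half-planes that have the same boundary line and make angle at most $\delta$ with it. Fix $\delta\in(0,1)$ so that the $\delta$-wedges of $H_0$ and $H_0'$ lie in the interiors of $U$ and $U'$. Choose $C$ larger than
\begin{itemize}
\item $d(p,p')$;
\item $(u\cdot u')_p$ and $(u\cdot u')_{p'}$, for all $u\in U\cap\Hh$ and $u'\in U'\cap\Hh$;
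\item $(u\cdot v)_w$, whenever $[w,u]$ and $[w,v]$ meet at angle at least $\delta/10$.
\end{itemize}
The products in the second item are bounded because $U$ and $U'$ are disjoint at infinity. Let $D$ and $\lambda$ be given by Lemma \ref{broken}.

\begin{lemma}\label{element}
There is $g\in\Gamma$ with $d(p,g^{-1}p')\ge D$, and a half-plane $H$ bounded by the line $A$ through $p$ and $g^{-1}p'$, such that:
\begin{enumerate}
\item the $\delta$-wedge $\Omega$ of $H$ satisfies $\Omega\subset U$ and $g\Omega\subset U'$;
\item if $p\ne p'$, then $gA$ is disjoint from $A$ and crosses the interior of $H$ transversely in one point.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a positively oriented frame at $p$ whose first vector is tangent to $\del H_0$ and whose second points into $H_0$. Take a frame at $p'$ adapted to $H_0'$ in the same way. The frame flow of $\Hh/\Gamma$ is mixing \cite{Moo}. So for each $\varepsilon>0$ there is a frame flow segment of length at least $D+1$ that starts $\varepsilon$-close to the first frame and ends $\varepsilon$-close to the image of the second under some $g^{-1}\in\Gamma$.

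Replace the underlying geodesic segment by $[p,g^{-1}p']$. This moves each endpoint by at most $\varepsilon$. It therefore changes the tangent vectors at the ends, and the parallel transport between them, by $O(\varepsilon)$, uniformly in the length. We obtain a half-plane $H$ bounded by $A$ such that $H$ is $O(\varepsilon)$-close to $H_0$ and $gH$ is $O(\varepsilon)$-close to $H_0'$. Both conclusions are open conditions, so they hold for small $\varepsilon$.
\end{proof}

The line $A$ is rational, and $gA\ne A$. Choose a translation $a\in\Gamma$ along $A$, with no rotational part and with translation length at least $d(p,g^{-1}p')+D$. Choose rational planes $\Pi_1,\dots,\Pi_6$ containing $A$, with half-planes $H_i\subset\Pi_i$ bounded by $A$. We require that $H_1,\dots,H_6$ occur in this order in the $(\delta/2)$-wedge of $H$, with consecutive ones at angle at least $\delta/10$.

Let $L\ge D$ be a constant, to be fixed in Lemma \ref{halfplane}. The subgroup of $\Gamma$ preserving $\Pi_i$ and its sides is a closed surface group containing $a$. By \cite{Sco}, it has a finite index subgroup with quotient surface $Y_i$ in which $A/\langle a\rangle$ embeds, and in which distinct lifts of this curve are at least $L$ apart. We may assume the curve is nonseparating: otherwise pass to a double cover that is nontrivial on both of its sides.

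Let $P_i$ be $Y_i$ cut along this curve. Take two copies $\beta_1,\beta_2$ of $A/\langle a\rangle$. Glue the boundary component of $P_i$ on the side of $H_i$ to $\beta_1$, and glue the other to $\beta_2$. This gives a complex $X$ as in Section \ref{books}, with an immersion $X\to\Hh/\Gamma$. Near $\beta_1$ the immersion is modeled on the half-planes $H_i$, and near $\beta_2$ on the opposite half-planes.

The points $p$ and $g^{-1}p'$ project to distinct points of $\beta_1$. Join them by a new edge $e$ of length 1, and call the result $X^+$. We extend the map to $X^+$ by sending $e$ to the projection of $[p,p']$, which is a point if $p=p'$. Give $X^+$ the path metric in which the pages are hyperbolic.

Let $\dev\colon\wt X^+\to\Hh$ be the lift to universal covers that takes a chosen lift of $\beta_1$ to $A$ and its adjacent pages into the $H_i$. Let $\wt X\subset\wt X^+$ be the copy of the universal cover of $X$ containing this line. Let $B$ and $K$ be the images of $\pi_1(X)$ and $\pi_1(X^+)$ in $\Gamma$. Then $a\in B$ and $K=\langle B,g\rangle$.

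\begin{lemma}\label{develop}
The map $\dev$ is a quasi-isometric embedding, and is injective on $\wt X$. If $p\ne p'$, then distinct binding lines of $\wt X^+$ have disjoint images.
\end{lemma}

\begin{proof}
A geodesic in $\wt X^+$ consists of lifts of $e$ and segments that each lie in one page. We allow the first and last segments to be points. Any other segment either joins two different binding lines, and has length at least $L$, or runs along a binding line between two lifts of $e$. In the second case it has length at least $D$, by our choices of $g$ and $a$.

Suppose two consecutive segments meet on a binding line. They lie in pages whose images meet at a dihedral angle $\theta\ge\delta/10$, and they make angles $\tau$ and $\pi-\tau$ with the line. The angle between their images has cosine
\[
-\cos^2\tau+\sin^2\tau\cos\theta\le\cos(\delta/10).
\]
Suppose instead that they are separated by a lift of $e$. After applying an element of $K$, one of their images lies in $\Omega\subset U$ and ends at $p$, and the other lies in $g\Omega\subset U'$ and ends at $p'$. In both cases the hypotheses of Lemma \ref{broken} hold, by the choice of $C$. So $\dev$ is a quasi-isometric embedding.

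If $\dev$ identifies the ends of a nontrivial geodesic, then by Lemma \ref{broken} the geodesic has at most two segments, both shorter than $D$. This cannot happen in $\wt X$, because $\dev$ embeds each union of two adjacent pages. If both ends lie on binding lines, the segments must run along binding lines. Two such lines, if distinct, are then joined by a lift of $e$. Their images form a translate of the pair $A,gA$, which are disjoint when $p\ne p'$.
\end{proof}

It follows that $\pi_1(X^+)$ injects into $\Gamma$, and that $K=B*\langle g\rangle$ is convex cocompact. It also follows that $X$ embeds in $\Hh/B$. When $p\ne p'$, the circle $A/\langle a\rangle$ embeds in $\Hh/K$.

Let $W_0$ be a regular neighborhood of $X$ in $\Hh/B$. Coorient $\Pi_i$ so that along $H_i$ its normal is $(-1)^i$ times the direction of rotation about $A$. These coorientations descend to the pages, and they alternate around $\beta_1$. On the opposite half-planes every sign is reversed, so they alternate around $\beta_2$ as well. Hence $W_0$ is an alternating book.

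We next build a half-plane in $\wt X$. Start with the page in $H_1$ adjacent to $A$. Along each of its other boundary lines attach one further page of $\wt X$, and continue in the same way. The result is a convex subset $E\subset\wt X$ isometric to a hyperbolic half-plane. By Lemma \ref{develop}, $\dev|_E$ extends continuously to the ideal boundary arc of $E$.

\begin{lemma}\label{halfplane}
If $L$ is large enough, the ideal boundary arc of $E$ is mapped into $\Omega\cap S^2$.
\end{lemma}

\begin{proof}
Every interior point of the arc is the end of a ray in $E$ that leaves the boundary line orthogonally. The image of this ray is a $(\lambda,\lambda)$-quasigeodesic. It begins with a segment in $H_1$ of length at least $L$, orthogonal to $A$ at some point $w$. The geodesic ray from $w$ with the same endpoint stays within a distance of it that depends only on $\lambda$. The two rays therefore leave $w$ at an angle that tends to $0$ as $L\to\infty$, uniformly in the ray. Since $\lambda$ does not depend on $L$, and $H_1$ lies in the $(\delta/2)$-wedge of $H$, the lemma follows.
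\end{proof}

We fix such an $L$. The book can now be embedded in a closed manifold.

\begin{lemma}\label{embed}
There is a finite index subgroup $\Gamma_1\le\Gamma$ containing $K$ such that $B$ is a malnormal retract of $\Gamma_1$, and $N=\Hh/\Gamma_1$ contains an embedded alternating book $W$ with a lift $\wt W$ whose stabilizer is $B$. The element $a$ preserves a lift $\wt V\subset\wt W$ of the solid torus $V_1$. If $p\ne p'$, then $A/\langle a\rangle$ embeds in $N$.
\end{lemma}

\begin{proof}
The manifold $W_0$ is irreducible, and has incompressible boundary by Lemma \ref{taut}. So $B$ is freely indecomposable, and it is not cyclic. Cut an irreducible compact core of $\Hh/K$ along a maximal system of compressing disks. By uniqueness of the Grushko decomposition $K=B*\langle g\rangle$, one of the pieces $W$ has fundamental group conjugate to $B$.

This piece lifts to a compact core of $\Hh/B$, and $W_0$ is another such core. By \cite{MMS} there is a homeomorphism $W_0\to W$ inducing the identity of $B$, up to conjugation. It makes $W$ an alternating book whose first binding represents $a$.

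Apply Theorem \ref{separability} to $K$ and the union of $W$ with the image of $A$. The free factor $B$ is a malnormal retract of $K$, and hence of $\Gamma_1$.
\end{proof}

Since $g\in\Gamma_1\setminus B$, the lifts $\wt W$ and $g\wt W$ are disjoint.

\subsection{A lemma concerning linking at infinity}

In this subsection we assume $p\ne p'$. Let $\alpha\subset S^2$ be the ideal boundary arc of $H$. By Lemma \ref{element}, $\alpha$ and $g\alpha$ are disjoint.

Suppose $\ell$ and $\ell'$ are disjoint lines in $\Hh$, not necessarily geodesic, which converge to the endpoints of $A$ and of $gA$ respectively. Then $\ell\cup\alpha$ and $\ell'\cup g\alpha$ are disjoint loops in the closed ball. Define
\[
\lk(\ell,\ell')\in\mathbb Z/2
\]
to be their linking number in $\mathbb R^3$. A homotopy that moves points a bounded hyperbolic distance fixes the endpoints at infinity. So $\lk$ is unchanged by a bounded homotopy during which the two lines remain disjoint.

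\begin{lemma}\label{linking}
We have $\lk(A,gA)=1$. On the other hand, let $\ell\subset\wt W$ and $\ell'\subset g\wt W$ be lines invariant under nontrivial powers of $a$ and $gag^{-1}$ respectively. Then $\lk(\ell,\ell')=0$.
\end{lemma}

\begin{proof}
The closure of $H$ is a disk bounded by $A\cup\alpha$. By Lemma \ref{element} it misses $g\alpha$, and it meets $gA$ transversely in one point. This proves the first statement.

For the second, note that $W$ is homotopy equivalent to $X$. So there is a $B$-equivariant continuous map $j\colon\wt X\to\wt W$, and it lies at bounded distance from $\dev$ because $X$ is compact. The restriction $j|_E$ therefore extends continuously to the closed half-disk, with the same values at infinity as $\dev$. By Lemma \ref{halfplane} it sends the ideal boundary arc to a path in $\Omega\cap S^2$. This set is a disk containing $\alpha$, so the path is homotopic to $\alpha$ within it, relative to the endpoints of $A$.

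Both $\ell$ and $j(\del E)$ are invariant under some nontrivial power of $a$, and $\wt W$ is simply connected. Hence there is a homotopy between them in $\wt W$ that is equivariant for this power, and in particular bounded. Altogether, the loop $\ell\cup\alpha$ is nullhomotopic in
\[
\wt W\cup(\Omega\cap S^2).
\]
This set is disjoint from $g\wt W\cup(g\Omega\cap S^2)$, which contains $\ell'\cup g\alpha$. So the linking number vanishes.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $M_0$ be a closed arithmetic hyperbolic 3-manifold of simplest type.
\begin{enumerate}
\item Some finite cover of $M_0$ contains a very full lamination with a core that is homotopic to a simple closed geodesic, but is not isotopic to it.
\item Some finite cover of $M_0$ contains a very full lamination with a core whose geodesic representative is not simple, and has no insulator family.
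\end{enumerate}
\end{theorem}

\begin{proof}
Carry out the construction of Section \ref{construction}, and let $W\subset N$ be given by Lemma \ref{embed}. The surface $\Sigma_W=\del W$ is taut by Lemma \ref{taut}. By Theorem \ref{gabai} it is a union of leaves of a taut foliation of $N$. The leaves lying in $N\setminus\intr W$ form an essential lamination whose only complementary region is $\intr W$.

This region is the union of the $I$-bundles $P_i\times[0,1]$ and the solid tori $V_1$ and $V_2$. Each solid torus is an ideal hexagon bundle with its cusps cut off. By Theorem \ref{filling}, the lamination extends to a very full one in which the core $c$ of $V_1$ is the core of a complementary hexagon bundle. The lift $\ell\subset\wt V$ of $c$ is invariant under $a$. So the geodesic representative $\gamma$ of $c$ is the image of $A$.

For part 1, take $p\ne p'$. Then $\gamma$ is simple by Lemma \ref{embed}. Suppose $c$ were isotopic to $\gamma$. The isotopy would lift to a bounded isotopy of the pair $(\ell,g\ell)$ through disjoint lines. It would end at two geodesics with the same endpoints as $\ell$ and $g\ell$, that is, at $(A,gA)$. This contradicts Lemma \ref{linking}, which gives $\lk(\ell,g\ell)=0$ and $\lk(A,gA)=1$.

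For part 2, take $p=p'$. The lines $A$ and $gA$ are distinct lifts of $\gamma$, and both contain $p$. So $\gamma$ is not simple, and by Lemma \ref{insulator} it has no insulator family.
\end{proof}

The proof of part 1 used nothing about $c$ except that it lies in $W$ and is homotopic there to a binding. This is why the same book also controls singular orbits.

\begin{theorem}\label{flows}
Let $M_0$ be a closed arithmetic hyperbolic 3-manifold of simplest type. Then $M_0$ has a fibered finite cover whose pseudo-Anosov suspension flow has singular orbits $c$ and $c'$, possibly equal, such that $c\cup c'$ is homotopic to a geodesic link but is not isotopic to one.
\end{theorem}

\begin{proof}
Take $p\ne p'$, and let $W\subset N$ be given by Lemma \ref{embed}. Apply Theorem \ref{transverse} to $\Sigma_W$. We obtain a finite cover $M\to N$, a suspension flow $\phi$, and a dynamic blowup $\psi$ positively transverse to the preimage of $\Sigma_W$.

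Choose nontrivial powers $b$ of $a$ and $b'$ of $gag^{-1}$ that lie in $\pi_1(M)$. Apply Lemma \ref{singular} to $\wt V\subset\wt W$ and to $g\wt V\subset g\wt W$. It gives flow lines $\ell\subset\wt W$ and $\ell'\subset g\wt W$ of $\psi$, invariant under $b$ and $b'$. They collapse to lifts $\wt c$ and $\wt c'$ of singular orbits $c$ and $c'$ of $\phi$.

The lines $\wt c$ and $\wt c'$ have different endpoints, so they are disjoint. The homotopy $h_t$ from the identity to the collapsing map therefore lifts to a bounded homotopy from $(\ell,\ell')$ to $(\wt c,\wt c')$ through disjoint pairs. By Lemma \ref{linking},
\[
\lk(\wt c,\wt c')=\lk(\ell,\ell')=0.
\]
An isotopy from $c\cup c'$ to a geodesic link would lift to a bounded isotopy from $(\wt c,\wt c')$ to $(A,gA)$. Since $\lk(A,gA)=1$, there is no such isotopy.

It remains to check that the geodesic representatives form a link. The lines $A$ and $gA$ project into the preimage in $M$ of a simple closed geodesic of $N$, so their images are simple, and are equal or disjoint. The line $\wt c$ is the only flow line of $\phi$ invariant under a nontrivial power of $b$, and likewise for $\wt c'$ and $b'$. Hence $\wt c$ and $\wt c'$ have the same stabilizers in $\pi_1(M)$ as $A$ and $gA$, and a deck transformation taking $A$ to $gA$ takes $\wt c$ to $\wt c'$. So $c$ and $c'$ each run once around their geodesics, and the geodesics coincide only if $c=c'$.
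\end{proof}

We remark that the cover in Theorem \ref{transverse} may separate the two strands of the crossing into different closed curves. Our argument therefore does not decide whether a single singular orbit of a suspension flow, considered by itself, can fail to be isotopic to its geodesic.

Splitting open the singular leaves of the stable foliation of $\phi$ gives a very full lamination in which every leaf is dense, and whose cores are the singular orbits. We obtain the following.

\begin{corollary}
There is a closed hyperbolic surface bundle containing a minimal very full lamination whose cores form a link that is not isotopic to any geodesic link.
\end{corollary}

\begin{proof}
Take the stable lamination of the flow in Theorem \ref{flows}. An isotopy from its link of cores to a geodesic link would restrict to one for $c\cup c'$.
\end{proof}

\end{document}
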